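# Optimal Approximation of Discrete Probability Distributions: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Which distribution with denominator $Z$ is closest to a target $(p_1,\dots,p_n)$ under a given $f$-divergence? The main theorem of Saad, Freer, Rinard, and Mansinghka (2020) states that it can be found by rounding the numbers $Zp_i$, exchanging units between coordinates, and greedily correcting the total. This paper gives a short, self-contained proof of that theorem and of the accompanying $O(n\log n)$ runtime bound. Both follow from two observations about pairs of marginal costs that are in the wrong order. A greedy move never creates such a pair, and after rounding, every such pair contains one of $n$ fixed marginal costs. The proof allows arbitrary tie-breaking, generators that are not strictly convex, zero probabilities, and infinite divergences.

## 1 Introduction

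A sampler that stores its probabilities with limited precision must usually replace its target $\mathbf p=(p_1,\dots,p_n)$ with a *$Z$-type* distribution, whose entries are integer multiples of $1/Z$. Saad et al. [2020] construct samplers in two stages. They first find a closest $Z$-type distribution, and then sample from it by the method of Knuth and Yao [1976]. Their main theorem (Theorem 4.7) concerns the first stage: their Algorithm 3 returns a closest $Z$-type distribution for every target, every $f$-divergence, and every $Z$. That theorem is the subject of this paper. Their results on the representation of samplers are separate and are not used here.

### 1.1 Existing Methods of Proof

The original proof analyzes each phase of the algorithm separately. An exchange argument shows that the first loop can stop only at an optimum for the current total (Theorem 4.10). A four-case argument and its mirror image handle the second loop (Theorem 4.11 and Corollary 4.12). The bound of $n$ exchanges rests on a monotonicity result (Theorem 4.13), followed by three cases on the sign of the generator, with a further induction and subcases (Theorem 4.14).

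The optimization problem is an instance of separable convex resource allocation. It is classical that such problems are solved by selecting the smallest marginal costs [Gross 1956; Fox 1966; Ibaraki and Katoh 1988]. Geiger and Böcherer [2016, Proposition 1] use this principle to approximate distributions, with a greedy algorithm that takes $Z$ steps when started from zero. Szewczyk [2026] obtains a linear-time algorithm for the Kullback–Leibler divergence by confining the optimum to a window and selecting the cheapest "tickets" in it. These proofs concern other algorithms, and do not bound the exchange loop of Saad et al.

That loop is a special case of steepest descent for M-convex functions. Shioura [2022, Corollary 4.2] shows that the number of iterations of this method is half the $L_1$ distance from the starting point to the nearest minimizer; see also Oki and Shioura [2025]. Deriving the bound of $n$ exchanges in this way requires both that theorem and a separate estimate of the distance.

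### 1.2 A Proof by Inversions

We view a vector of numerators as a collection of priced tickets. An *inversion* is a pair in which a ticket in the collection costs more than a ticket outside it. Every update in either loop eliminates the inversions containing the ticket that it moves, and creates none. The first loop runs until no inversion remains, so the output consists of $Z$ cheapest tickets. Moreover, every initial inversion contains one of the $n$ tickets that the rounding step decided whether to take. Each exchange disposes of one of these tickets, so there are at most $n$ exchanges.

### 1.3 Contributions

**One invariant for both loops.** Proposition 3.2 covers exchanges, increments, and decrements, and gives both correctness and termination.

**A direct bound on the number of exchanges.** Proposition 3.4 removes the case analysis on the generator. No estimate of the location of an optimum is needed.

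The representation by marginal costs and the optimality of the cheapest selection are the classical ideas cited above, and the word "ticket" is Szewczyk's. Proposition 3.2 is an elementary relative of the monotonicity results of Saad et al. [2020, Theorem 4.13] and Shioura [2022]. The contribution is its combination with Proposition 3.4, which we have not found in earlier work. No cited result is used in the proof.

Section 2 states the problem, the algorithm, and the theorem. Section 3 gives the proof.

## 2 Closest approximations with a fixed denominator

### 2.1 Problem Statement

Write $[n]=\{1,\dots,n\}$. Fix a probability distribution $\mathbf p$ on $[n]$, an integer $Z\ge1$, and a convex function $g:(0,\infty)\to\mathbb R$ with $g(1)=0$, called the *generator*.

**Definition 2.1 (Approximation error).** For a vector $\mathbf M$ of nonnegative integers, let

$$
\Delta_g(\mathbf p,\mathbf M):=\sum_{i=1}^n c_i(M_i),
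\qquad
c_i(m):=p_i\,g\!\left(\frac{m}{Zp_i}\right).
$$

Boundary values follow the usual conventions for $f$-divergences. We put $g(0):=\lim_{t\downarrow0}g(t)$. If $p_i=0$, we put $c_i(0):=0$ and $c_i(m):=m\gamma/Z$ for $m\ge1$, where $\gamma:=\lim_{t\to\infty}g(t)/t$. Both limits lie in $(-\infty,+\infty]$.

**Problem 2.2.** Call $\mathbf M$ *feasible* if its entries are nonnegative integers with sum $Z$. Find a feasible $\mathbf M$ minimizing $\Delta_g(\mathbf p,\mathbf M)$, which is the $f$-divergence between $\mathbf p$ and $\mathbf M/Z$.

### 2.2 The Optimization Algorithm

The following is Algorithm 3 of Saad et al. [2020], with its Steps 4–8 merged.

> **Algorithm 1.** Rounding, exchanging, and correcting the total.
>
> 1. For each $i$, let $L_i:=\lfloor Zp_i\rfloor$. Set $M_i:=L_i$ if $c_i(L_i)\le c_i(L_i+1)$, and $M_i:=L_i+1$ otherwise.
> 2. For the current $\mathbf M$ and $\delta=\pm1$, write $\epsilon(i,\delta):=c_i(M_i+\delta)-c_i(M_i)$. Only moves with $0\le M_i+\delta\le Z$ are considered.
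> 3. While some pair $j\ne j'$ has $\epsilon(j,+1)+\epsilon(j',-1)<0$, choose a pair minimizing this sum, increment $M_j$, and decrement $M_{j'}$.
> 4. Let $S:=\sum_iM_i-Z$ and $\delta:=-\operatorname{sign}(S)$. Repeat $|S|$ times: choose $j$ minimizing $\epsilon(j,\delta)$ and add $\delta$ to $M_j$. Return $\mathbf M$.

If some $p_i=1$, then $L_i+1$ is out of range, and Step 1 is understood to set $M_i=Z$. Thus $\mathbf M\in\{0,\dots,Z\}^n$ throughout.

**Theorem 2.3 (Saad et al. [2020]).** *For every $\mathbf p$, $g$, and $Z$, and however ties are broken, Algorithm 1 halts and solves Problem 2.2. Each of its two loops performs at most $n$ iterations. It can be implemented in $O(n\log n)$ time, counting arithmetic, rounding, comparisons, and evaluations of the $c_i$ at unit cost.*

## 3 Analysis of the algorithm

Sections 3.1–3.3 assume that every $p_i$ is positive and $g(0)$ is finite. Section 3.4 removes these assumptions.

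### 3.1 Tickets and Inversions

A *ticket* is a pair $(i,m)\in[n]\times[Z]$, and $i$ is its *row*. Its *price* is

$$
\pi(i,m):=Z\bigl(c_i(m)-c_i(m-1)\bigr).
$$

This is the slope of the chord of $g$ over the interval

$$
I(i,m):=\left[\frac{m-1}{Zp_i},\ \frac{m}{Zp_i}\right].
$$

Since $g$ is convex, for any two tickets $x$ and $y$,

$$
\max I(x)\le\min I(y)\quad\Longrightarrow\quad\pi(x)\le\pi(y). \tag{1}
$$

In particular, prices are nondecreasing along each row.

A vector $\mathbf M$ *holds* the tickets $(i,m)$ with $m\le M_i$. All other tickets are *available*. Telescoping each row gives

$$
\Delta_g(\mathbf p,\mathbf M)=g(0)+\frac1Z\sum_{x\text{ held}}\pi(x). \tag{2}
$$

**Definition 3.1.** An *inversion* is a pair $(x,y)$ with $x$ held, $y$ available, and $\pi(x)>\pi(y)$. A *greedy move* either buys a cheapest available ticket or sells a dearest held ticket.

**Proposition 3.2.** *A greedy move eliminates every inversion containing the moved ticket and creates no inversion.*

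*Proof.* A ticket just bought costs no more than any ticket still available. A ticket just sold costs no less than any ticket still held. In either case, the moved ticket now belongs to no inversion. Pairs that do not contain it are unaffected. ∎

### 3.2 Correctness

**Proposition 3.3.** *Step 3 continues exactly as long as an inversion exists. Each of its iterations exchanges the two tickets of an inversion by two greedy moves. Each iteration of Step 4 is one greedy move.*

*Proof.* Incrementing $M_j$ buys $(j,M_j+1)$, a cheapest available ticket of row $j$. Decrementing $M_j$ sells $(j,M_j)$, a dearest held ticket of that row. We have

$$
Z\epsilon(j,+1)=\pi(j,M_j+1),\qquad Z\epsilon(j,-1)=-\pi(j,M_j). \tag{3}
$$

Minimizing either quantity over $j$ therefore gives a greedy move, which proves the claim about Step 4.

The two tickets of an inversion lie in different rows, because prices are nondecreasing along rows. The restriction $j\ne j'$ in Step 3 thus excludes no inversion. By (3), the loop continues exactly when an inversion exists, and it then selects a cheapest available ticket $y$ and a dearest held ticket $x$. Buying $y$ is greedy. Since $\pi(y)<\pi(x)$, selling $x$ afterward is also greedy. ∎

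*Proof of Theorem 2.3 (optimality).* When Step 3 stops, there is no inversion, and Step 4 creates none by Proposition 3.2. The output therefore holds $Z$ tickets, none dearer than any available ticket. No set of $Z$ tickets has a smaller total price. Every feasible vector holds exactly $Z$ tickets, so the output is optimal by (2). ∎

### 3.3 Runtime

Call the tickets of the form $(i,L_i+1)$ the *rounding tickets*. There are at most $n$ of them.

**Proposition 3.4.** *After Step 1, every inversion contains a rounding ticket.*

*Proof.* Any other held ticket $(i,m)$ has $m\le L_i\le Zp_i$, so its interval lies in $[0,1]$. Any other available ticket $(i,m)$ has $m-1\ge L_i+1>Zp_i$, so its interval lies in $(1,\infty)$. By (1), two such tickets do not form an inversion. ∎

*Proof of Theorem 2.3 (termination and runtime).* Consider the inversion exchanged in an iteration of Step 3. By Proposition 3.2 it was already present after Step 1, so it contains a rounding ticket. By the same proposition, that ticket never belongs to an inversion again. Hence Step 3 performs at most $n$ iterations.

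Step 1 gives $-1<M_i-Zp_i\le1$ for each $i$, and Step 3 preserves the total, so $-n<S\le n$. Hence Step 4 performs at most $n$ iterations. A move is always possible there, since some ticket is available when the total is below $Z$, and some ticket is held when it is above $Z$.

For the implementation, keep the first available ticket of each row in a min-heap and the last held ticket of each row in a max-heap. The tops of the heaps detect inversions and determine the next move. There are at most $3n$ moves. Each changes one row and takes $O(\log n)$ time. ∎

### 3.4 Zero Probabilities and Infinite Costs

We now allow all the boundary values of Definition 2.1. If $p_i>0$ and $g(0)=\infty$, then $\pi(i,1)=-\infty$. If $p_i=0$, give every ticket of row $i$ the price $\gamma$, which is the supremum of the chord slopes of $g$. Prices remain nondecreasing along rows. A vector has finite error exactly when it holds every ticket of price $-\infty$ and none of price $+\infty$.

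*The algorithm is well defined.* Step 1 selects a finite cost in every row, and Step 3 only lowers the error. If $S<0$, the error stays finite in Step 4, since a row with $p_i>0$ always offers a ticket of finite price. If $S>0$, Step 4 only examines decrements in rows with $M_i\ge1$, whose current costs are finite. Thus $\infty-\infty$ never arises, and (3) holds for every move examined.

*The propositions remain valid.* Propositions 3.2 and 3.3 use only (3) and the order of the prices. For Proposition 3.4, a row with $p_i=0$ has $L_i=0$, so after Step 1 it holds at most its rounding ticket. Its available tickets have the largest possible price and belong to no inversion. The algorithm therefore halts within the same bounds, at a feasible $\mathbf M$ with no inversion.

*The output is optimal.* It suffices to compare $\mathbf M$ with each feasible $\mathbf W$ of finite error. Let $A$ be the set of tickets held only by $\mathbf M$, and $B$ the set held only by $\mathbf W$. Then $|A|=|B|$, and no ticket of $A$ is dearer than a ticket of $B$. Since $\mathbf W$ has finite error, the prices in $A$ exceed $-\infty$ and those in $B$ are below $+\infty$. All these prices are therefore finite. Telescoping from $\mathbf W$ to $\mathbf M$ gives

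$$
\Delta_g(\mathbf p,\mathbf M)=\Delta_g(\mathbf p,\mathbf W)+\frac1Z\left(\sum_{x\in A}\pi(x)-\sum_{y\in B}\pi(y)\right)\le\Delta_g(\mathbf p,\mathbf W).
$$

This completes the proof of Theorem 2.3. ∎

**Remark 3.5.** Saad et al. [2020, Theorem 4.16] state the auxiliary bound $|S|\le n-1$, but $S=n$ can occur. For $g(t)=-\log t$, $\mathbf p=(1/2,1/2)$, and $Z=2$, Step 1 gives $\mathbf M=(2,2)$. This affects neither their main theorem nor the order of the runtime.

## 4 Conclusion

The rounding and exchange algorithm of Saad et al. can be analyzed entirely through its inversions. Greedy moves only eliminate them, which gives optimality, and the rounding tickets meet all of them, which gives the runtime. The argument never uses the rule by which Step 1 chooses between $L_i$ and $L_i+1$. Theorem 2.3 therefore holds for any choice of these roundings that is in range and has finite error.

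## References

B. Fox. 1966. Discrete optimization via marginal analysis. *Management Science* 13(3), 210–216.

B. C. Geiger and G. Böcherer. 2016. Greedy algorithms for optimal distribution approximation. arXiv:1601.06039.

O. Gross. 1956. *A Class of Discrete-Type Minimization Problems*. Research Memorandum RM-1644, RAND Corporation.

T. Ibaraki and N. Katoh. 1988. *Resource Allocation Problems: Algorithmic Approaches*. MIT Press.

D. E. Knuth and A. C. Yao. 1976. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*. Academic Press, 357–428.

T. Oki and A. Shioura. 2025. Steepest descent algorithm for M-convex function minimization using long step length. arXiv:2503.01110.

F. A. Saad, C. E. Freer, M. C. Rinard, and V. K. Mansinghka. 2020. Optimal approximate sampling from discrete probability distributions. *Proceedings of the ACM on Programming Languages* 4(POPL), Article 36. arXiv:2001.04555.

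A. Shioura. 2022. M-convex function minimization under L1-distance constraint and its application to dock reallocation in bike-sharing system. *Mathematics of Operations Research* 47(2). Preliminary version: arXiv:1809.03126.

K. Szewczyk. 2026. Linear KL-optimal frequency normalisation. arXiv:2605.00579.
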